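\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\kk{{\bf k}}
\def\qq{{\bf q}}
\def\ww{{\bf w}}
\def\xx{{\bf x}}
\def\vv{{\bf v}}
\def\zz{{\boldsymbol\zeta}}
\def\tr{{\rm tr}\,}

\begin{document}

\title{Anomalous exponents of a passive scalar in stochastic Navier--Stokes
turbulence: All orders in $\eps$ at large $d$ and the complete two-loop
approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a passive scalar carried by an incompressible fluid that obeys the
Navier--Stokes equation with a random force, white in time, with spectrum
$\propto k^{4-d-2\eps}$. The anomalous exponents $\Delta_{nl}$ of its structure
functions (order $n$, anisotropic sector $l$) have so far been available to
order $\eps^2$. We sum their $\eps$ expansion to all orders at large space
dimension $d$. For $n$ and $l$ proportional to $d$, the ratio $\Delta_{nl}/d$
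tends to an explicit algebraic function of $n/d$, $l/d$ and $\eps$. For fixed $n$
and $l$, the $O(1/d)$ term is a rational function of $\eps$ with a double pole at
$\eps=3/2$. The derivation uses Lagrangian diagrams, and those that survive at
large $d$ reduce to an anharmonic oscillator. The result disagrees with the
published two-loop expression. We trace the difference to an omitted diagram with
the triple velocity correlation and calculate that diagram for all $d>2$. Its
large-$d$ limit confirms the all-order formula. For $d=3$ it changes the $\eps^2$
coefficient of the fourth-order exponent from $-0.003$ to $-0.110$.
\end{abstract}

\maketitle

\section{Introduction}

The structure functions of a scalar field $\theta$ mixed by a turbulent flow,
\begin{equation}
S_n({\bf r})=\langle[\theta(t,\xx+{\bf r})-\theta(t,\xx)]^n\rangle ,
\end{equation}
follow power laws in the inertial range, with exponents that are nonlinear in
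$n$. Most analytical knowledge of this anomalous scaling comes from Kraichnan's
model \cite{K68}, where the velocity is Gaussian and white in time. There the
exponents are known as expansions in the roughness exponent of the velocity
\cite{GK,RG}, to order $1/d$ for any roughness \cite{CFKL,GZ}, and for $n\sim
d\gg1$ from an instanton calculation \cite{BL}. Gaussian fields with finite
correlation time were treated near the white-noise limit \cite{CFL} and by the
renormalization group (RG) in one and two loops \cite{A99,AAH}. For frozen random
flows the first-order exponents have recently been proved rigorously \cite{AZ}.

Much less is known when the velocity solves the Navier--Stokes (NS) equation. The
standard model is
\begin{equation}
\nabla_t\theta=\kappa_0\partial^2\theta+f_\theta,\qquad
\nabla_t\vv=\nu_0\partial^2\vv-\partial{\cal P}+{\bf f},\qquad
\partial_iv_i=0,
\label{model}
\end{equation}
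with $\nabla_t=\partial_t+v_i\partial_i$, a large-scale source $f_\theta$, and a
centered Gaussian force,
\begin{equation}
\langle f_i(t,\xx)f_j(t',\xx')\rangle=\delta(t-t')\int_{k\ge m}
\frac{d\kk}{(2\pi)^d}\,D_0k^{4-d-2\eps}
\Bigl(\delta_{ij}-\frac{k_ik_j}{k^2}\Bigr)e^{i\kk\cdot(\xx-\xx')}.
\label{force}
\end{equation}
Adzhemyan, Antonov, Honkonen and Kim \cite{AAHK} identified the anomalous
exponents of this model with critical dimensions $\Delta_{nl}$ of composite
operators and gave them to order $\eps^2$. Two-loop results also exist for the
magnetic analog \cite{JJR}. To our knowledge no higher order has been obtained.
Reference \cite{AAHK} points to the $1/d$ expansion as a promising route that had
been carried out only for Kraichnan's model. For the velocity alone, the limit
$d\to\infty$ \cite{FFR} has since made it possible to compute the correction
exponent $\omega$ in three, four and five loops \cite{w3,w4,w5}. The anomalous
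exponents of the scalar, however, lie beyond that limit at fixed $n$.

In this paper we obtain $\Delta_{nl}$ to all orders in $\eps$, both at leading
order for $n,l\sim d\gg1$, Eq.~(\ref{main}), and to order $1/d$ for fixed $n$ and
$l$, Eq.~(\ref{fixed}). We also show that the two-loop result of Ref.~\cite{AAHK}
lacks one diagram and supply it for arbitrary $d>2$, Eq.~(\ref{two}). As in
Ref.~\cite{AAHK}, all statements refer to renormalized perturbation theory, order
by order in $\eps$.

The paper is organized as follows. Section~\ref{sec:RG} collects the known RG
results that we use. In Sec.~\ref{sec:diag} we introduce Lagrangian diagrams and
find those that survive at large $d$. They are summed in Sec.~\ref{sec:osc}, and
the exponents are presented in Sec.~\ref{sec:res}. Section~\ref{sec:two} contains
the two-loop calculation, which is independent of
Secs.~\ref{sec:diag}--\ref{sec:res}. The results are discussed in
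Sec.~\ref{sec:disc}.

\section{Renormalization group and composite operators}\label{sec:RG}

We take the following facts from Secs.~III--VII of Ref.~\cite{AAHK}.

(i) For $d>2$ the model is multiplicatively renormalizable, with charges
$g_0=D_0/\nu_0^3\equiv\Lambda^{2\eps}$ and $u_0=\kappa_0/\nu_0$. It has an
infrared (IR) attractive fixed point,
\begin{equation}
g_*\bar S_d=\frac{8(d+2)}{3(d-1)}\,\eps+O(\eps^2),\qquad
u_*(u_*+1)=\frac{2(d+2)}{d}+O(\eps),
\label{fp}
\end{equation}
where $\bar S_d$ is the area of the unit sphere divided by $(2\pi)^d$. Critical
dimensions do not depend on $u_0$. The dimension of frequency is exactly
$\Delta_\omega=2-2\eps/3$.

(ii) Let $\zz$ be a complex vector with $\zz^2=0$. The operators
\begin{equation}
F_{nl}(\partial\theta)=[(\partial\theta)^2]^p\,(\zz\cdot\partial\theta)^l,
\qquad n=2p+l,
\end{equation}
are the components of irreducible tensors of rank $l$. For $f_\theta=0$ they
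renormalize multiplicatively, and their critical dimensions are
$\Delta_{nl}=n\eps/3+\gamma^*_{nl}$. The $l$th anisotropic sector of $S_n$ behaves
as $r^{n(1-\eps/3)}(mr)^{\Delta_{nl}}$.

(iii) Two dimensions are known exactly: $\Delta_{20}=0$, and $\Delta_{11}=\eps/3$
because $\theta$ is not renormalized. The one-loop result is
\begin{equation}
\Delta_{nl}=\frac{(d+1)\lambda_l-(d-1)n(n-2)}{3(d-1)(d+2)}\,\eps+O(\eps^2),
\qquad\lambda_l=l(l+d-2).
\label{one}
\end{equation}

(iv) The renormalization constant of $F_{nl}$ is determined by its vertex
function at zero external momenta. Equivalently, set $f_\theta=0$ and impose a
constant mean gradient, $\theta=\ww\cdot\xx+\chi$. Isotropy and the RG equation
then give
\begin{equation}
\langle F_{nl}(\partial\theta)\rangle=\Gamma_{nl}\,F_{nl}(\ww),\qquad
\Gamma_{nl}\propto(\Lambda/m)^{-\gamma^*_{nl}}\quad(\Lambda/m\to\infty).
\label{Gamma}
\end{equation}

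The limit $d\to\infty$ is taken at fixed $D_0\bar S_d$, as Eq.~(\ref{fp})
requires. The fixed point remains nondegenerate in this limit, so the leading
large-$d$ terms of $\ln\Gamma_{nl}$ determine those of $\gamma_{nl}^*$. By (i), we
may put $\kappa_0=\nu_0$ in Secs.~\ref{sec:diag} and \ref{sec:osc}.

\section{Lagrangian diagrams at large $d$}\label{sec:diag}

\subsection{General scheme}

Let $\sigma\ge0$ be time counted backwards from the moment of observation, and
let $\tilde{\bf f}={\bf f}-\partial{\cal P}$. The fields $\chi$ and $\vv$ obey
the same advection--diffusion equation, with sources $-\ww\cdot\vv$ and
$\tilde{\bf f}$. Introduce backward trajectories $d{\bf X}=-\vv({\bf
X},\sigma)d\sigma+\sqrt{2\nu_0}\,d{\bf W}$. The Feynman--Kac formula gives
\begin{equation}
\chi(\xx)=-{\rm E}_{{\bf X}(0)=\xx}\int_0^\infty d\tau\,
\ww\cdot\vv({\bf X}(\tau),\tau),\qquad
\vv(\xx,\tau)={\rm E}_{{\bf X}(\tau)=\xx}\int_\tau^\infty d\sigma\,
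\tilde{\bf f}({\bf X}(\sigma),\sigma),
\label{FK}
\end{equation}
where ${\rm E}$ is the average over the Brownian motion ${\bf W}$. Related
stochastic representations of the NS equation are given in Refs.~\cite{CI}.

Substitute the second formula into the first and expand $\tilde{\bf f}$ in
Fourier modes. In each factor $e^{i\kk\cdot{\bf X}(\sigma)}$ write ${\bf
X}(\sigma)=\xx+\sqrt{2\nu_0}{\bf W}(\sigma)-\int_0^\sigma\vv\,d\tau$, expand in
$\vv$, and repeat. Each new factor $\vv(\tau)$ brings a trajectory that coincides
with its predecessor up to time $\tau$ and is driven by an independent Brownian
motion afterwards. The Gaussian average over these motions gives a sum over
rooted trees with $N$ labeled nodes:
\begin{equation}
\chi=\sum_{\rm trees}\frac1{N!}\int(-\ww\cdot\tilde{\bf f}_o)
\prod_{j\ne o}(-i\kk_{\pi(j)}\cdot\tilde{\bf f}_j)\,
\exp\Bigl[i\sum_j\kk_j\cdot\xx-\nu_0\sum_{j,j'}\tau_{jj'}\,\kk_j\cdot\kk_{j'}\Bigr].
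\label{trees}
\end{equation}
Here $o$ is the root, $\pi(j)$ is the parent of $j$, and $\tilde{\bf
f}_j=\tilde{\bf f}(\kk_j,\sigma_j)$. The integration is over all $\kk_j$ and
$\sigma_j$ and over the branching times $0<\tau_o<\sigma_o$ and
$0<\tau_j<\min(\sigma_j,\sigma_{\pi(j)})$. The time $\tau_j$ is assigned to the
link between $j$ and $\pi(j)$. Further, $\tau_{jj}=\sigma_j$, and for $j\ne j'$
the quantity $\tau_{jj'}$ is the least branching time on the route from $j$ to
$j'$.

The pressure part of $\tilde{\bf f}$ at momentum $\qq=\qq_1+\qq_2$ is
\begin{equation}
i\qq\,[\qq_1\cdot\vv(\qq_2)]\,[\qq_2\cdot\vv(\qq_1)]/q^2 ,
\label{press}
\end{equation}
and both velocities in it are expanded in trees in the same way. In the end only
nodes carrying the random force remain. We call the vector index of ${\bf f}_j$
the \emph{polarization} of node $j$.

The average over ${\bf f}$ joins the nodes in pairs, called \emph{lines}. The two
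nodes $e^\pm$ of a line $e$ have equal times and momenta $\pm\kk_e$. Its radial
measure is $d\mu(k)=D_0\bar S_d\,k^{3-2\eps}dk$, $k\ge m$. While manipulating
individual diagrams we impose upper cutoffs on $\sigma$ and $k$. They do not
affect the arguments below and are removed in the sums.

\subsection{Counting powers of $d$}

Choose $\ww^2=\zz\cdot\ww=d$. Then
\begin{equation}
\Gamma_{nl}=\langle A^pB^l\rangle,\qquad
A=1+\frac{2\ww\cdot\partial\chi+\partial\chi\cdot\partial\chi}{d},\qquad
B=1+\frac{\zz\cdot\partial\chi}{d}.
\label{AB}
\end{equation}
We call the three scalar products in Eq.~(\ref{AB}) \emph{blocks}. A joint
cumulant of blocks is the sum of the diagrams in which lines connect all of them.

Write every sum of momenta in a numerator term by term. Expand the exponential in
Eq.~(\ref{trees}) and the denominators in Eq.~(\ref{press}) in the products
$\kk_e\cdot\kk_{e'}$ with $e\ne e'$. These products are typically $O(d^{-1/2})$,
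so this produces the asymptotic series in $1/d$. Each term is now a product of
\emph{bonds}, that is, scalar products of polarizations, momenta and external
vectors. The nodes of one block are connected by bonds.

The average over the direction of a momentum is
\begin{equation}
\langle k_{i_1}\cdots k_{i_{2r}}\rangle=
\frac{k^{2r}}{d(d+2)\cdots(d+2r-2)}\sum_{\rm pairings}\delta\cdots\delta .
\end{equation}
A line is thus replaced by $1+r$ Kronecker symbols, or \emph{strands}, with weight
$d^{-r}[1+O(1/d)]$. One strand joins its two polarizations, and the other $r$ join
its momentum indices. The term $k_ik_j/k^2$ in Eq.~(\ref{force}) gives the same
number of strands with an extra factor $1/d$.

Strands and bonds join into \emph{index paths}, which are closed or end on
external vectors. Each path gives a factor $d$, except that a path from $\zz$ to
$\zz$ gives zero. Let ${\cal B}$ be the graph whose vertices are the lines and the
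index paths, and whose edges are the strands, each joining its line to its path.
The power of $d$ in a diagram is at most
\begin{equation}
\#\text{paths}-\sum_e r_e=\#\text{paths}+\#\text{lines}-\#\text{strands}.
\end{equation}
For a connected diagram ${\cal B}$ is connected. This number is then at most 1,
with equality if and only if ${\cal B}$ is a tree. Therefore a joint cumulant of
$t$ blocks, each divided by $d$, is $O(d^{1-t})$. Its leading coefficient comes
from the diagrams for which ${\cal B}$ is a tree, with $k_ik_j/k^2$ omitted.

Now $\ln\Gamma_{nl}$ is the generating function of the joint cumulants of $\ln A$
and $\ln B$, which are series in products of blocks. A joint cumulant of $t$
products containing $T$ blocks in all is a sum of products of cumulants of blocks,
arranged so as to connect the $t$ products \cite{LS}. If a term has $c$ factors,
connectedness requires $c-1\le T-t$. The term is therefore
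$O(d^{c-T})=O(d^{1-t})$. Hence
\begin{equation}
\ln\Gamma_{nl}=\sum_{i+j\ge1}p^il^j\,d^{1-i-j}\,[c_{ij}+O(1/d)],
\label{struct}
\end{equation}
where the $c_{ij}$ depend only on the leading coefficients of the block
cumulants. In each order in $D_0$ the sum is finite. The dimension
$\gamma^*_{nl}$ has an expansion of the same form.

\subsection{The leading diagrams}\label{sec:lead}

Let ${\cal B}$ be a tree. Close each open index path by a fictitious bond between
its two ends, which does not change ${\cal B}$. A cycle made of nodes and bonds
then maps to a closed walk on ${\cal B}$. A closed walk on a tree crosses each
edge equally often in the two directions, and a strand has only two ends. This
gives the following rule.

\emph{A cycle that uses one end of a strand also uses the other end, in the
opposite direction. The pairs so formed do not cross one another along the
cycle.}

We draw four consequences.

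(a) \emph{The pressure does not contribute.} Consider a factor (\ref{press}) whose
two trees contain no further pressure terms. The polarization of each root is
contracted with a momentum in the other tree. Following the polarization bonds
therefore leads around a cycle that leaves every node through its polarization.
Such a \emph{directed} cycle crosses polarization strands in one direction only,
contrary to the rule.

(b) \emph{The viscous factor factorizes over lines.} Suppose a bond
$\kk_j\cdot\kk_{j'}$ is taken from the exponential in Eq.~(\ref{trees}), with $j$
and $j'$ on different lines. It closes a cycle that runs from $j$ to the nearest
common ancestor and then to $j'$. By the rule, the nodes on the two arms are
paired with each other in order. In particular $j$ is paired with $j'$, a
contradiction. So the exponential reduces to a factor
$\exp[-2\nu_0k_e^2(\sigma_e-\tau^e)]$ for each line. Here $\tau^e=\tau_{e^+e^-}$
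if the two nodes lie in one tree, and $\tau^e=0$ otherwise.

(c) \emph{Spines are paired with spines.} In each factor $\partial\chi$ the
derivative produces the momentum of one node. We call the route from the root to
this node the \emph{spine}. The bonds in $\partial\chi\cdot\partial\chi$ and the
fictitious bonds join the spines into cycles, called \emph{rings}. By the rule, a
spine node is paired with a node of the same ring that is traversed in the
opposite direction, and so lies in a different tree. The two spine momentum
indices of such a line are joined by one strand. An index path that contains one
bond of a ring consists entirely of bonds of that ring. Thus the rings occupy
disjoint connected subgraphs of ${\cal B}$.

(d) \emph{Diagrams with more than one ring cancel.} Call the remaining lines and
paths \emph{side} lines and paths. A side path is closed and consists of $s\ge1$
polarization strands alternating with $s$ momentum strands. Contract the
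subgraphs of the $R$ rings to points. The resulting tree has $2\sum s$ edges and
$R+\sum(s+1)$ vertices, with sums over side paths, so that
\begin{equation}
\sum(s-1)=R-1 .
\label{euler}
\end{equation}
Draw an arrow from each side line to the path containing its polarization strand,
and from each side path to the lines carrying its momentum strands.

If $R>1$, there is a path with $s\ge2$. Choose one that cannot be reached by
arrows from another such path, and choose a line $e$ whose polarization strand
lies on it. Both choices can be fixed by the labels, using only ${\cal B}$ and its
arrows. The parents of $e^+$ and $e^-$ lie on two different lines $e'$ and $e''$.
Since ${\cal B}$ is a tree, the arrows from $e'$ and from $e''$ lead to disjoint
sets of rings. Hence $e^-$ lies in a different tree from either node of $e'$.

Now move $e^+$, with all its descendants, to the other node of $e'$. That node is
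not itself a descendant of $e^+$, since the arrows cannot form a cycle. The move
is an involution on labeled diagrams. It preserves ${\cal B}$, the rings and all
integration limits, and it replaces one factor $\kk_{e'}$ by $-\kk_{e'}$.

It remains to check the viscous factors. Only a line with exactly one node among
those moved could change its $\tau^e$. Every path that leads to $e$ by arrows has
$s=1$. So the parents of the two nodes of any line below $e$ lie on a single line.
By induction on the depth, both nodes of such a line descend from $e^+$ or $e^-$.
If only one of them is moved, the other descends from $e^-$. The two then lie in
different trees both before and after the move, and the viscous factor is
unchanged. The same holds for $e$ itself. The two diagrams therefore cancel.

We are left with $R=1$, and by Eq.~(\ref{euler}) all side paths have $s=1$. In
other words, both nodes of each side line are attached to one parent line $e'$,
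and the contraction of their polarizations gives $\mp k_{e'}^2$.

\subsection{Summation of the side lines}

A side line can be attached to its parent line in four ways. If both nodes are
attached to the same node of the parent (two ways), the factor is $-k_{e'}^2$ and
$\tau^e=\min(\tau_1,\tau_2)$, where $\tau_{1,2}$ are their branching times. If
they are attached to opposite nodes (two ways), the factor is $+k_{e'}^2$ and
$\tau^e=\min(\tau_1,\tau_2,\tau^{e'})$. The symmetry factor is $1/2$.

Different side lines attach independently, so their sum exponentiates. A line
with time $\sigma$ and $\tau^e=\tau$, together with everything attached to it,
carries the factor $\exp[-k^2\rho(\sigma,\tau)]$, where
\begin{equation}
\rho(\sigma,\tau)=2\nu_0(\sigma-\tau)+\int_0^\sigma\!\!\int_0^\sigma
d\tau_1d\tau_2\int_{\tau_>}^\infty d\sigma'
\bigl\{V[\rho(\sigma',\tau_<)]-V[\rho(\sigma',\min(\tau_<,\tau))]\bigr\}.
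\label{rho2}
\end{equation}
Here $\tau_<$ and $\tau_>$ are the smaller and the larger of $\tau_{1,2}$, and
\begin{equation}
V(\rho)=\int_m^\infty d\mu(k)\,e^{-k^2\rho}.
\end{equation}

The integrand in Eq.~(\ref{rho2}) vanishes unless $\tau_<>\tau$. Iteration
therefore gives $\rho(\sigma,\tau)=\rho(\sigma-\tau)$. Put $\tau=0$ and
$C(\sigma)=\int_\sigma^\infty V[\rho(\sigma')]d\sigma'$. The inner integral is
$C(\tau_>-\tau_<)-C(\tau_>)$, so $\rho'=2\nu_0+2\int_0^\sigma C-2\sigma
C(\sigma)$. One more differentiation gives
\begin{equation}
\rho''(\sigma)=2\sigma V(\rho),\qquad\rho(0)=0,\quad\rho'(0)=2\nu_0 .
\label{ode}
\end{equation}

A spine line has $\tau^e=0$. Its two momentum indices give $k^2\delta_{ij}/d$, so
its weight is $K(\sigma)/d$ with $K(\sigma)=-V'[\rho(\sigma)]$. Nothing depends on
the branching times along a spine, and each of them integrates to the length of
its range.

The leading diagrams are thus exactly those of the \emph{chain model}
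\begin{equation}
\partial\theta=\ww+\sum_{r\ge1}(-1)^r\int d\sigma_1\cdots d\sigma_r\,
G(\sigma_r)\min(\sigma_r,\sigma_{r-1})\,G(\sigma_{r-1})\cdots
\min(\sigma_2,\sigma_1)\,G(\sigma_1)\,\sigma_1\ww ,
\label{chain}
\end{equation}
in which $G$ is a Gaussian random matrix with
\begin{equation}
\langle G_{ia}(\sigma)G_{jb}(\sigma')\rangle=
\delta_{ij}\delta_{ab}\,\delta(\sigma-\sigma')K(\sigma)/d .
\end{equation}
The same counting applies to this model, which has spine lines only. Consequently
the chain model and the NS model have the same coefficients $c_{ij}$ in
Eq.~(\ref{struct}), in every order in $D_0$.

\section{Reduction to an anharmonic oscillator}\label{sec:osc}

\subsection{The scaling regime}

For $m^2\rho\ll1$ one has $V\propto\rho^{\eps-2}$. Equation (\ref{ode}) then has
the solution $\rho=c\,\sigma^{1+\beta}$ with
\begin{equation}
\beta=\frac{\eps}{3-\eps},\qquad\frac2{1+\beta}=\Delta_\omega .
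\end{equation}
Writing $\rho=c\,\sigma^{1+\beta}\varrho(s)$ with $s=\ln\sigma$, we obtain
\begin{equation}
\ddot\varrho+(1+2\beta)\dot\varrho+\beta(1+\beta)(\varrho-\varrho^{\eps-2})=0 .
\label{damp}
\end{equation}
For $0<\eps<1$ this is damped motion in a confining potential with a single
minimum at $\varrho=1$. Hence $\varrho\to1$ exponentially in $s$.

Equation (\ref{damp}) provides a test of Sec.~\ref{sec:diag}. A perturbation
$\varrho-1\propto\sigma^{-\omega/\Delta_\omega}$ satisfies
$\omega^2-2(1+\eps/3)\omega+4\eps(1-\eps/3)=0$. The smaller root is
\begin{equation}
\omega=2\eps+\tfrac23\eps^2+\tfrac{10}9\eps^3+\tfrac{56}{27}\eps^4
+\tfrac{340}{81}\eps^5+\dots,
\label{omega}
\end{equation}
and all five coefficients agree with the direct calculations \cite{w3,w4,w5}. We
make no use of the rational continuation conjectured in Ref.~\cite{w5}, which
differs from this root in the next order.

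Define the dimensionless coupling $h(s)=2\sigma^3K(\sigma)$. Differentiating
Eq.~(\ref{ode}) gives $(\rho''/\sigma)'=-2K\rho'$. In the scaling regime
$\rho'\propto\sigma^\beta$, so $h(s)$ takes the constant value
\begin{equation}
h=\beta(2-\beta)=\frac{3\eps(2-\eps)}{(3-\eps)^2}.
\label{h}
\end{equation}
This plateau extends from $\rho\sim\Lambda^{-2}$ to $\rho\sim m^{-2}$. Its length
in $s$ is $\Delta_\omega\ln(\Lambda/m)+O(1)$. On both sides $h(s)$ falls to zero,
with profiles that become independent of $\Lambda/m$.

\subsection{The Hamiltonian}

Introduce two $d$-component Bose oscillators ${\bf a}$ and ${\bf b}$, with free
Hamiltonian ${\bf b}^\dagger{\bf b}$. Put ${\bf Q}={\bf a}^\dagger+{\bf b}$ and
$\bar{\bf Q}={\bf a}+{\bf b}^\dagger$; all their components commute. In imaginary
time $s$ the only nonzero contraction is
\begin{equation}
\langle T\,\bar Q_i(s)Q_j(s')\rangle=\delta_{ij}\min(\sigma,\sigma')/\sigma' .
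\end{equation}
Let $U_G=T\exp[-\int d\sigma\,\sigma\,\bar Q_iG_{ia}Q_a]$. By Wick's theorem,
\begin{equation}
\langle0|e^{\ww\cdot{\bf a}}\,U_G\,F_{nl}({\bf a}^\dagger)|0\rangle
=\langle0|U_G|0\rangle\,F_{nl}(\partial\theta),
\label{wick}
\end{equation}
with $\partial\theta$ given by Eq.~(\ref{chain}).

The factor $\langle0|U_G|0\rangle$ is the exponential of a sum of closed chains.
A closed chain is a directed cycle, so by Sec.~\ref{sec:lead}(a) a connected
diagram containing one is not leading. We may therefore average Eq.~(\ref{wick})
over $G$ and divide by the average of $\langle0|U_G|0\rangle$ without changing
any $c_{ij}$. The average of $U_G$ is the evolution operator, in the interaction
picture, of
\begin{equation}
H={\bf b}^\dagger{\bf b}-\frac{h(s)}{4d}\,{\bf Q}^2\,\bar{\bf Q}^2 .
\label{H}
\end{equation}

This Hamiltonian commutes with rotations and with the charge ${\cal N}={\bf
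a}^\dagger{\bf a}-{\bf b}^\dagger{\bf b}$. At $h=0$ the states $F_{nl}({\bf
a}^\dagger)|0\rangle$ form the lowest multiplet in the sector of charge $n$ and
spin $l$, separated from the others by a gap of at least 1. Let $E_{nl}$ be the
Rayleigh--Schr\"odinger series for this level at constant $h$.

By the linked-cluster theorem, the term of order $r$ in the logarithm of the
diagonal amplitude is an integral of $h(s_1)\cdots h(s_r)$ with a translation
invariant kernel. The gap makes this kernel decay exponentially with the spread
of the $s_i$. The plateau therefore contributes $-E_{nl}$ times its length, and
its ends contribute constants. Comparison with Eq.~(\ref{Gamma}) gives
\begin{equation}
\gamma^*_{nl}=\Delta_\omega(E_{nl}-E_{00})
\label{gE}
\end{equation}
for the leading terms of the expansion (\ref{struct}).

\subsection{The energy level}

Those leading terms make up the $O(d)$ part of $E_{nl}$ at fixed $\hat n=n/d$ and
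$\hat l=l/d$. This is the usual classical limit of a vector model, in which the
Hartree approximation is exact \cite{Yaffe}. An analogous limit is used for
large-charge operators in critical phenomena \cite{GH}.

We decouple the quartic term with a mean field $\phi$, which can be taken real by
charge symmetry. We fix $\langle{\cal N}\rangle=n$ with a multiplier $\eta$. Then
$E_{nl}$ is the stationary value of $d\phi^2/h-\eta n+E_2$, where $E_2$ is the
lowest spin-$l$ level of
\begin{equation}
H_2=\eta\,{\bf a}^\dagger{\bf a}+(1-\eta)\,{\bf b}^\dagger{\bf b}
-\tfrac12\phi\,({\bf Q}^2+\bar{\bf Q}^2).
\end{equation}

For a mode of frequency $\Omega$ the equations of motion reduce to
\[
(\Omega-\eta)(\Omega+1-\eta){\bf Q}=-\phi\bar{\bf Q},\qquad
(\Omega+\eta)(\Omega-1+\eta)\bar{\bf Q}=-\phi{\bf Q}.
\]
The two frequencies $\Omega_1<\Omega_2$ thus solve
$(\Omega^2-\eta^2)[\Omega^2-(1-\eta)^2]=\phi^2$. The lowest state of spin $l$ has
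$l$ quanta of the softer mode, so
\begin{equation}
E_2=\tfrac d2(\Omega_1+\Omega_2-1)+l\,\Omega_1 .
\end{equation}

Define $x$ and $y$ by $(\Omega_2+\Omega_1)^2=1-hx$ and
$(\Omega_2-\Omega_1)^2=1-hy$. The sum and product of the roots $\Omega^2_{1,2}$
give $(1-2\eta)^2=1-hx-hy$ and $\phi^2=h^2xy/4$. Hence $E_{nl}=(d/2)\,e(\hat
n,\hat l)+O(1)$, where
\begin{equation}
e=\tfrac12hxy+(1+\hat l)\bigl(\sqrt{1-hx}-1\bigr)-\hat l\bigl(\sqrt{1-hy}-1\bigr)
+\hat n\bigl(\sqrt{1-hx-hy}-1\bigr)
\label{e}
\end{equation}
is evaluated at its stationary point,
\begin{equation}
x=\frac{\hat n}{\sqrt{1-hx-hy}}-\frac{\hat l}{\sqrt{1-hy}},\qquad
y=\frac{\hat n}{\sqrt{1-hx-hy}}+\frac{1+\hat l}{\sqrt{1-hx}} .
\label{xy}
\end{equation}
These equations have a unique solution analytic at $h=0$. It starts from
$x_0=\hat n-\hat l$ and $y_0=1+\hat n+\hat l$. Iteration gives $e(0,0)=0$ and
\begin{equation}
e=-x_0y_0\Bigl[\frac h2+\frac{1+4\hat n}8h^2+\frac{1+9\hat n+16\hat n^2}{16}h^3
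+\dots\Bigr].
\label{eh}
\end{equation}

The first two terms can be checked directly from Eq.~(\ref{H}). At leading order,
${\bf Q}^2\bar{\bf Q}^2$ has the mean value $d^2x_0y_0$ in the unperturbed state.
It leads to states with one and two ${\bf b}$ quanta, with squared norms
$4n\,d^2x_0y_0$ and $2d\cdot d^2x_0y_0$. Second-order perturbation theory then
reproduces Eq.~(\ref{eh}) through $h^2$.

\section{Anomalous exponents to all orders in $\eps$}\label{sec:res}

Equations (\ref{gE}) and (\ref{e}) give the main result. For $d\to\infty$ at fixed
$n/d$ and $l/d$, in every order of the $\eps$ expansion,
\begin{equation}
\boxed{\;\Delta_{nl}=\frac{n\eps}3+\Bigl(1-\frac\eps3\Bigr)\,d\;
e\Bigl(\frac nd,\frac ld\Bigr)+O(d^0)\;}
\label{main}
\end{equation}
with $e$ defined by Eqs.~(\ref{e}), (\ref{xy}) and $h=3\eps(2-\eps)/(3-\eps)^2$.
Through three loops this reads
\begin{equation}
\Delta_{nl}\simeq\frac{n\eps}3-\frac{(n-l)(d+n+l)}d
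\Bigl[\frac\eps3+\frac{2\hat n}9\eps^2+\frac{\hat n(9+16\hat n)}{54}\eps^3
+\dots\Bigr].
\label{three}
\end{equation}

For fixed $n$ and $l$, Eq.~(\ref{struct}) shows that only terms of first and
second degree in $p$ and $l$ are needed to order $1/d$. Expand Eq.~(\ref{e}) about
$\hat n=\hat l=0$, where $x=0$ and $y=1$. With $\sqrt{1-h}=1-\beta$ one finds
\begin{equation}
e=-\beta x_0-\frac h{1-h}\Bigl[\frac{4+h}8x_0^2+\frac{2-\beta}2x_0\hat l\Bigr]
+\dots,\qquad x_0=\frac{2p}d .
\end{equation}
This determines the terms of second degree. The $O(1/d)$ corrections to the two
linear terms are fixed by the exact values of $\Delta_{20}$ and $\Delta_{11}$,
which amounts to replacing $p^2$ by $p(p-1)$. Therefore, with $p=(n-l)/2$,
\begin{equation}
\boxed{\;\Delta_{nl}=\frac{l\eps}3-\frac1d\,\frac{\eps(2-\eps)}{(3-2\eps)^2}
\Bigl[\frac{36-18\eps+\eps^2}{2(3-\eps)}\,p(p-1)+3(2-\eps)\,pl\Bigr]
+O(d^{-2})\;}
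\label{fixed}
\end{equation}
In the isotropic sector,
\begin{equation}
\Delta_{n0}=-\frac{n(n-2)}d\,
\frac{\eps(2-\eps)(36-18\eps+\eps^2)}{8(3-\eps)(3-2\eps)^2}+O(d^{-2}).
\label{iso}
\end{equation}

The first order of these formulas agrees with Eq.~(\ref{one}). In second order,
Eq.~(\ref{fixed}) contains the term
\begin{equation}
-\frac{2(n-2)(n-l)}{9d}\,\eps^2 .
\label{pred}
\end{equation}
The two-loop coefficient of Ref.~\cite{AAHK} is instead $O(1/d^2)$. The next
section explains the difference.

\section{The two-loop approximation for arbitrary $d$}\label{sec:two}

\subsection{The missing diagram}

The diagrams of $\Gamma_{nl}$ are classified by the number of \emph{rays}, that
is, of factors $\partial\chi$ taken from $F_{nl}(\ww+\partial\chi)$. In
Ref.~\cite{AAHK} all diagrams containing the NS vertex are absorbed into the
identity $\Delta_{20}=0$. The remaining $\eps^2$ coefficient, which we denote by
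$\Delta^{\rm G}_{nl}$, is that of the Gaussian model \cite{AAH} with rescaled
parameters.

This is correct for two rays. The part of the two-ray term that is not fixed by
$\Delta_{20}=0$ is proportional to the mean square divergence of the vector
$\chi_a$, where $\chi=w_a\chi_a$. That divergence vanishes in first order in
$\vv$, so no NS vertex enters this part at order $g^2$.

However, $\langle vvv\rangle$ is itself of order $g^2$, and it can be attached to
three different rays, with one scalar vertex on each. This contribution is
proportional to $n-2$, so $\Delta_{20}$ carries no information about it. It is the
only other two-loop contribution, because with four rays the order $g^2$ admits
only Gaussian pairings.

Put $A_{ia}=\partial_i\chi_a$, with $\chi_a$ taken in first order in $\vv$. Then
$\tr A=0$, and $\langle\tr A^3\rangle=0$ by homogeneity \cite{Betchov}. Of the two
three-ray invariants defined in Sec.~VII\,B of Ref.~\cite{AAHK}, the first
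therefore vanishes. The second equals ${\cal T}/9$, where ${\cal T}=\langle\tr
A^2A^T\rangle$. The coefficient given there yields
\begin{equation}
\delta\Gamma_{nl}=\frac{(n-2)\,[n(n+d)(d-1)-(d+1)\lambda_l]}{(d-1)d(d+2)(d+4)}\,
{\cal T}.
\label{dG}
\end{equation}

\subsection{Calculation of ${\cal T}$}

Consider three modes with $\kk_1+\kk_2+\kk_3=0$ and transverse polarizations
${\bf e}_{1,2,3}$. Define $b_1=({\bf e}_1\cdot\kk_2)({\bf e}_2\cdot{\bf e}_3)$,
and $b_2$, $b_3$ by cyclic permutation. Summed over the six permutations of the
modes, $\tr A^2A^T$ becomes $-i\sum_{\rm cyc}b_1(k_2^2-k_3^2)$. The NS vertex that
generates mode 3 from the other two is $i(b_1-b_2)$.

We sum the product of these two factors over polarizations. If all three
polarizations lie in the plane of the momenta, then $b_1\propto
k_1^2-k_2^2-k_3^2$, with a symmetric prefactor, and the cyclic sum vanishes.
Otherwise two polarizations coincide and are normal to the plane. These cases
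give $\sum b_ib_j=\delta_{ij}(d-2)k^2q^2\sin^2\vartheta/k_i^2$, where $\kk=\kk_1$,
$\qq=\kk_2$, and $\vartheta$ is the angle between them. The total is
\begin{equation}
-2(d-2)\sin^2\vartheta\,[k^2q^2+(\kk\cdot\qq)(k^2+q^2)] .
\end{equation}

This must be multiplied by three further factors. The first is $3/6$, for the
choice of the generated mode and the symmetrization. The second is $(-1)^3$, since
the source of $\chi_a$ is $-v_a$. The third consists of two equal-time velocity
correlators $g\mu^{2\eps}k^{2-d-2\eps}/2$, where $\mu$ is the renormalization mass
and we set $\nu=1$. With $a=k^2$, $b=q^2$ and $c=(\kk+\qq)^2$, the result is
\begin{equation}
{\cal T}=\frac{(g\bar S_d)^2(d-2)\mu^{4\eps}}4\int_m^\infty\!\!\int_m^\infty
\frac{dk\,dq}{(kq)^{1+2\eps}}\,
\bigl\langle\sin^2\vartheta\,[ab+(\kk\cdot\qq)(a+b)]\,ab\,\Theta\bigr\rangle .
\end{equation}
The brackets denote the angular average, and the time integral is
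\begin{equation}
\Theta=\int_0^\infty dt\,\psi_a(t)\psi_b(t)\int_0^tdt'\,e^{-uct'-c(t-t')},\qquad
\psi_a(t)=\int_0^\infty dt'\,e^{-uat'-a|t-t'|}.
\end{equation}
Put $\delta=(u-1)/(u+1)$ and $D=a+b+c$. Doing the inner integrals and rescaling
$t\to(1-\delta)t$ gives
\begin{equation}
ab\,\Theta=(1-\delta)^4\int_0^\infty dt\,e^{-Dt}\varphi_a\varphi_b\,
\frac{\sinh\delta ct}{\delta c},\qquad
\varphi_a=\frac{\sinh\delta at}\delta+\frac{e^{-\delta at}}2 .
\label{Theta}
\end{equation}

The angular average is homogeneous of degree zero in the momenta and vanishes for
$q/k\to0$ or $\infty$. There are thus no subdivergences, and ${\cal T}=(g\bar
S_d)^2(d-2)I/(16\eps)+O(\eps^0)$, where
\begin{equation}
I(d,u)=\int_{-1}^1\frac{d\xi}{1-\xi^2}\,
\Bigl\langle\sin^2\vartheta\,\Bigl(ab+\frac{c-1}2\Bigr)\,ab\,\Theta\Bigr\rangle,
\qquad a,b=\frac{1\pm\xi}2,\quad c=1+\sqrt{1-\xi^2}\cos\vartheta .
\label{I}
\end{equation}

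In the minimal subtraction scheme a term $g^2Z/\eps$ in $\Gamma_{nl}$ contributes
$-4g^2Z$ to $\gamma_{nl}$. Using Eqs.~(\ref{fp}) and (\ref{dG}), we obtain the
complete coefficient of $\eps^2$:
\begin{equation}
\boxed{\;\Delta^{(2)}_{nl}=\Delta^{\rm G}_{nl}
-\frac{16(d-2)(d+2)\,I(d,u_*)}{9\,d\,(d-1)^3(d+4)}\,
(n-2)\,[n(n+d)(d-1)-(d+1)\lambda_l]\;}
\label{two}
\end{equation}

\subsection{The cases $d\to\infty$ and $d=3$}

Expanding Eq.~(\ref{Theta}) in $\delta$, with $a+b=1$ and $c=D-1$, gives a
combination of terms $(ab)^iD^{-r}$:
\begin{equation}
\frac{ab\,\Theta}{(1-\delta)^4}=\frac{6ab}{D^4}+\frac1{D^3}+\frac1{4D^2}
-\delta\Bigl(\frac{6ab}{D^4}+\frac1{2D^3}\Bigr)+\dots
\end{equation}
Expanding in $\cos\vartheta$, one finds that such a term contributes to
Eq.~(\ref{I}) the amount
\begin{equation}
M_{ir}=\frac{d+2-r}{4^{i+1}2^r}\sum_{j\ge0}\binom{2j+r-1}{2j}
\frac{\langle\sin^2\vartheta\cos^{2j}\vartheta\rangle}{4^j(2j+d+2)}\,
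\frac{2\,(2i+2j)!!}{(2i+2j+1)!!}.
\label{M}
\end{equation}

For $d\to\infty$ one has $u_*=1$, and only $j=0$ survives. Then
$I=\frac1{32}+\frac1{16}+\frac1{32}=\frac18$. The new term in Eq.~(\ref{two})
becomes $-2(n-2)(n-l)(d+n+l)/(9d^2)$. This is exactly the $\eps^2$ term of
Eq.~(\ref{three}) for $n,l\sim d$, and it gives Eq.~(\ref{pred}) for fixed $n$ and
$l$.

For $d=3$ one has $u_*=1.39297$ and $\delta=0.16422$. Equation (\ref{M}) gives
$M_{i5}=0$ and
\[
\begin{aligned}
M_{02}&=0.054032,&M_{03}&=0.019534,&M_{04}&=0.005461,\\
M_{14}&=0.000958,&M_{16}&=-0.000347,&M_{26}&=-0.000073 .
\end{aligned}
\]
Hence
\begin{equation}
I=(1-\delta)^4\,[0.0388-0.0155\,\delta+0.0346\,\delta^2-0.0168\,\delta^3+\dots]
\approx0.0181,
\end{equation}
where the last term shown contributes $0.2\%$. In three dimensions, therefore,
\begin{equation}
\Delta^{(2)}_{nl}\approx\Delta^{\rm G}_{nl}-0.00192\,(n-2)\,[n(n+3)-2l(l+1)] .
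\end{equation}

The general formula and the constants in Sec.~VIII of Ref.~\cite{AAHK} give
$\Delta^{\rm G}_{40}\approx-0.003$ and $\Delta^{\rm G}_{60}\approx0.050$. The
complete results are
\begin{equation}
\Delta_{40}\approx-0.533\,\eps-0.110\,\eps^2,\qquad
\Delta_{60}\approx-1.600\,\eps-0.36\,\eps^2 .
\end{equation}
The new diagram dominates both two-loop coefficients and reverses the sign of the
second.

\section{Discussion and conclusion}\label{sec:disc}

We have summed the $\eps$ expansion of the anomalous exponents at large $d$ and
completed the two-loop calculation for all $d>2$. The large-$d$ reduction passes
three separate tests. It reproduces the five known coefficients (\ref{omega}), the
one-loop exponents (\ref{one}), and the Eulerian calculation of
Sec.~\ref{sec:two}.

{\bf Comparison with the Gaussian models.} In Kraichnan's model the leading
large-$d$ anomaly is exactly linear in the roughness exponent \cite{CFKL,BL}. In
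the Gaussian model with finite correlation time, the two-loop term at fixed $n$ is
$O(1/d^2)$ \cite{AAH}. In the NS model the $O(1/d)$ term has corrections in all
orders in $\eps$. The first of them comes entirely from the triple correlation of
the velocity, which no Gaussian ensemble contains. It makes the isotropic
exponents more negative, both at large $d$ and for $d=3$.

{\bf Hierarchy of anisotropic contributions.} Since $e$ is stationary in $x$ and
$y$, we have $\partial e/\partial\hat l=\sqrt{1-hx}-\sqrt{1-hy}$. By
Eq.~(\ref{xy}), $y>x$ wherever the solution is real. The hierarchy
$\partial\Delta_{nl}/\partial l>0$, seen in low orders in Ref.~\cite{AAHK},
therefore holds for the sum of the whole series at leading order in $1/d$.

{\bf Convergence and the threshold $\eps=3/2$.} For finite $d$ the $\eps$
expansion is expected to be only asymptotic \cite{AAHK}. Its leading large-$d$
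terms converge, because $e$ is analytic at $h=0$. For fixed $n$ and $l$, whenever
the $1/d$ term of Eq.~(\ref{fixed}) is nonzero, the radius of convergence is
$3/2$. This is the value at which the dimension $1-2\eps/3$ of the velocity
changes sign and sweeping becomes important. Galilean invariance removes the
sweeping from the structure functions, yet the $1/d$ expansion of their exponents
is singular at this point.

The singularity can be followed in the isotropic sector. With $S=\sqrt{1-hx}$,
Eq.~(\ref{xy}) gives
\begin{equation}
\hat n=\frac{1-S^2}h\,\sqrt{2S^2-1-h/S}.
\end{equation}
As $S$ decreases from 1, this function reaches a maximum $n_c/d$, where
Eq.~(\ref{main}) has a branch point. For small $\eps$ one finds $n_c\simeq
d/(2\sqrt3\,\eps)$. As $\eps\to3/2$, that is, $h\to1$, the ratio $n_c/d$ tends to
zero.

{\bf Extrapolation to $\eps=2$.} Our results do not reach the physical point.
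Equation (\ref{iso}) formally vanishes at $\eps=2$, but that value lies beyond the
pole and we draw no conclusion from it. For $d=3$ the corrected two-loop term
moves the plain extrapolation to $\eps=2$ further from the experimental values
quoted in Ref.~\cite{AAHK}. The behavior for $n>n_c$ or $\eps\ge3/2$, including
the possible saturation of the exponents, requires methods beyond perturbation
theory.

\end{document}
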